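# A short proof of the phase diagram for Gibbs partitions at the Cauchy boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeriswyl and Stufler recently determined the dense phase, the condensation phase and the transition between them for critical Gibbs partitions with a component law of Cauchy type. We give a short proof of these results under the same hypotheses. It uses no large deviation theorem. The two local estimates that are needed are derived from one size-bias identity, and the only limit theorems quoted are the classical ones for i.i.d. sums.

## 1. Introduction

A Gibbs partition splits a total mass $n$ into a random number of components, with one weight for the number of components and one for each size [13]. Stufler [15] described the phases of this model for a wide range of regularly varying weights. Baeriswyl and Stufler [3] settled the boundary case in which the component law is attracted to a stable law of index one. There the partition either has many components, all of sublinear size, or has one component that carries almost all the mass. At one value of the outer exponent the two behaviours compete.

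We reprove their dense-phase theorem [3, Theorem 4.3] and their phase transition theorem [3, Theorem 6.1], including all the limits for component sizes that the latter contains.

### 1.1. The model

Let $V(z)=\sum_{k\ge1}v_kz^k$ and $W(z)=\sum_{j\ge0}w_jz^j$ have nonnegative coefficients, and put $u_n=[z^n]V(W(z))$. The Gibbs partition $P_n=(K_1,\dots,K_{N_n})$ equals a given vector $(x_1,\dots,x_k)$ of nonnegative integers with sum $n$ with probability $v_kw_{x_1}\cdots w_{x_k}/u_n$. Its ranked entries are $K_{(1)}\ge K_{(2)}\ge\cdots$.

### 1.2. The Cauchy regime

The standing assumption is that
$$w_j\sim L_w(j)j^{-2}\rho_w^{-j},\qquad v_k\sim L_v(k)k^{-b}W(\rho_w)^{-k},\qquad b>1, \tag{1.1}$$
with $L_w$ and $L_v$ slowly varying. In particular, the composition scheme is critical. With $L=L_w/W(\rho_w)$, set
$$p_j=\frac{w_j\rho_w^j}{W(\rho_w)}\sim L(j)j^{-2},\qquad \pi_k=v_kW(\rho_w)^k\sim L_v(k)k^{-b}.$$
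Let $X,X_1,X_2,\dots$ be independent with law $(p_j)$, and let $S_k=X_1+\dots+X_k$. Then
$$u_n\rho_w^n=\sum_{k\ge1}\pi_k\mathbb P(S_k=n),\qquad \mathbb P\big(P_n=(x_1,\dots,x_k)\big)=\frac{\pi_k\,p_{x_1}\cdots p_{x_k}}{u_n\rho_w^n}. \tag{1.2}$$

We keep the normalisations of [3]. Take a continuous function $A(x)\sim x/L(x)$ that vanishes on $[0,1]$ and increases strictly afterwards. Define $a_k$ by $A(a_k)=k$, so that $a_k\sim kL(a_k)$ is regularly varying with index $1$. Put
$$\mu(x)=\mathbb E[X;X\le x],\qquad b_k=k\mu(a_k),\qquad m=m_n=\min\{k:b_k\ge n\},\qquad c=c_n=\frac{a_m}{\mu(a_m)}.$$

The limits are built from a Poisson process $\Pi$ on $[0,1]\times(0,\infty]$ with intensity $dt\,x^{-2}dx$. Let $J_1>J_2>\cdots$ be the second coordinates of its points, and let $\mathcal N=\sum_j\delta_{J_j}$. The Lévy process with jump measure $\Pi$ is
$$Y_t=\lim_{\varepsilon\downarrow0}\Big(\int_{[0,t]\times(\varepsilon,\infty)}x\,\Pi(ds,dx)-t\log(1/\varepsilon)\Big).$$
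We write $f$ for the density of the asymmetric Cauchy variable $Y=Y_1$.

### 1.3. Main result

Let $H(x)=\sum_{1\le k\le x}k\pi_k$, and define
$$\mathcal D_n=\{N_n\ge m/2\},\qquad \mathcal G_n=\{N_n<m/2\},$$
$$\mathcal C_n^{\mathcal D}=\frac{\pi_m}{\mu(a_m)},\qquad \mathcal C_n^{\mathcal G}=p_nH(m),\qquad \Theta_n=\frac{\mathcal C_n^{\mathcal G}}{\mathcal C_n^{\mathcal D}}.$$
Let $\widehat N_n$ be independent of $(X_i)$, with $\mathbb P(\widehat N_n=k)=k\pi_k/H(m)$ for $1\le k\le m$. Form the vector $\Xi_n^{\mathrm g}$ by inserting $n-S_{\widehat N_n-1}$ into $(X_1,\dots,X_{\widehat N_n-1})$ at a uniformly chosen position $\widehat I_n\in\{1,\dots,\widehat N_n\}$. If the inserted number is negative, use $(n,0,\dots,0)$ instead. When $H(\infty)<\infty$, form $\Xi_n$ in the same way from a variable $\widehat N$ with $\mathbb P(\widehat N=k)=k\pi_k/H(\infty)$.

**Theorem 1.1** (Baeriswyl and Stufler [3]). *Assume (1.1).*

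**(a) Dense part.** *Under the law conditioned on $\mathcal D_n$, we have $(N_n-m)/c\xrightarrow{d}-Y$ and*
$$\sup_{k\in\mathbb Z}\Big|c\,\mathbb P(N_n=k\mid\mathcal D_n)-f\Big(-\frac{k-m}{c}\Big)\Big|\to0. \tag{1.3}$$
*Under the same law, for all positive integers $s=s_n$ with $c=o(s)$ and $s=o(m)$,*
$$d_{\mathrm{TV}}\big((K_1,\dots,K_{N_n\wedge(m-s)}),(X_1,\dots,X_{m-s})\big)\to0. \tag{1.4}$$
*Moreover,*
$$\Big(\frac{K_1+\dots+K_{\lfloor tN_n\rfloor}-tN_n\mu(a_m)}{a_m}\Big)_{0\le t\le1}\xrightarrow{d}(Y_t)_{0\le t\le1}, \tag{1.5}$$
*and jointly with this, for each fixed $\ell$,*
$$\Big(\frac{N_n-m}{c},\ \sum_{i:K_i>0}\delta_{K_i/a_m},\ \Big(\frac{K_{(j)}}{a_m}\Big)_{j\le\ell}\Big)\xrightarrow{d}\big(-Y,\mathcal N,(J_j)_{j\le \ell}\big). \tag{1.6}$$

**(b) Condensed part.** *If $b\ge2$, then $d_{\mathrm{TV}}\big((P_n\mid\mathcal G_n),\Xi^{\mathrm g}_n\big)\to0$. If also $H(\infty)<\infty$, then $\Xi_n^{\mathrm g}$ may be replaced by $\Xi_n$. If $H(\infty)=\infty$, then the limits in Corollaries 5.2 and 5.3 hold given $\mathcal G_n$.*

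**(c) Dense phase.** *If $1<b<2$, then*
$$u_n\sim \frac{L_v(m)m^{-b}}{\mu(a_m)}\rho_w^{-n},\qquad \sup_{k\ge\delta m}\Big|c\,\mathbb P(N_n=k)-f\Big(-\frac{k-m}{c}\Big)\Big|\to0\quad\text{for each }\delta>0,$$
*and (1.4)–(1.6) hold without conditioning.*

**(d) Phase transition.** *If $b\ge2$, then*
$$u_n\rho_w^n\sim\mathcal C_n^{\mathcal D}+\mathcal C_n^{\mathcal G},\qquad \mathbb P(\mathcal D_n)\sim\frac1{1+\Theta_n},\qquad\mathbb P(\mathcal G_n)\sim\frac{\Theta_n}{1+\Theta_n}.$$
*Thus, if $\Theta_n\to\Theta\in[0,\infty]$, the behaviours (a) and (b) mix, and (a) has limiting weight $1/(1+\Theta)$.*

### 1.4. Method and organisation of the paper

The proof in [3] divides the sum in (1.2) into four ranges of $k$. It relies on Berger's local large deviation theorem [4, Theorem 2.4], which in turn rests on local Fuk–Nagaev inequalities. The approximation (1.4) then requires a second analysis of the central window, at a shifted total mass.

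We need only two estimates:

- $\mathbb P(S_k=n)/(kp_n)$ is bounded for $k\le m/2$, and tends to $1$ for $k=o(m)$.
- $\sum_k\mathbb P(S_k=n)\sim1/\mu(n)$.

Both statements are known. Section 3 proves them from scratch, starting from the identity (3.3). The first comes from a weighted maximum and the second from Parseval's formula. The second estimate replaces every tail bound on $k\ge m/2$, and it reduces (1.4) to the slow variation of $\mu$.

Section 2 lists the classical facts we quote. Sections 4 and 5 prove parts (a) and (b), and Section 6 proves parts (c) and (d). The local limit theorem for the largest summand [3, Theorem 3.4] and the applications to trees are separate from Theorem 1.1 and are not treated here.

### 1.5. Notation

Limits refer to $n\to\infty$ unless stated otherwise, and $n$ is always large. The letter $C$ denotes a finite constant that may change from line to line. Paths carry the Skorokhod $J_1$ topology and point measures the vague topology. Finite sequences are padded with zeros when needed. The map $\tau$ removes the first maximal entry of a vector.

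## 2. Background and regular variation

### Total variation

If $\lambda,\lambda'$ are laws on a countable set and $\xi$ has law $\lambda$, then
$$d_{\mathrm{TV}}(\lambda,\lambda')=\mathbb E\Big[\Big(1-\frac{\lambda'(\xi)}{\lambda(\xi)}\Big)_+\Big]. \tag{2.1}$$
So the distance tends to zero whenever the likelihood ratio $\lambda'(\xi)/\lambda(\xi)$ tends to $1$ in probability. Applying the same map to both laws cannot increase the distance.

### Regular variation

We use the following facts from [5, Section 1.5]. Let $g$ be a regularly varying sequence or locally bounded function, with index $\alpha$.

- The convergence $g(\lambda x)/g(x)\to\lambda^\alpha$ is locally uniform in $\lambda\in(0,\infty)$.
- If $\alpha>0$, then $\sup_{y\le x}g(y)\sim g(x)$. If $\alpha<0$, then $\sup_{y\ge x}g(y)\sim g(x)$.
- If $\alpha=0$ and $\varepsilon>0$, then $g(y)/g(x)\le2\max(y/x,x/y)^\varepsilon$ for large $x,y$ (Potter's bound).

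Karamata's theorem shows that $\mu$ is slowly varying, and that $H$ is slowly varying if $b\ge2$. It also gives, for $q>1$ and $x\to\infty$,
$$L(x)=o(\mu(x)),\qquad \mathbb P(X>x)\sim\frac{L(x)}x,\qquad\mathbb E[X^q;X\le x]\sim\frac{L(x)x^{q-1}}{q-1}. \tag{2.2}$$
Summing $jp_j\sim L(j)/j$ between $x$ and $\lambda x$ gives, locally uniformly in $\lambda\in(0,\infty)$,
$$\mu(\lambda x)-\mu(x)=L(x)\big(\log\lambda+o(1)\big). \tag{2.3}$$

### Limit theorems for i.i.d. sums

The stable functional limit theorem [14, Theorem 7.1] and Gnedenko's local limit theorem [12, Theorem 4.2.1] state that, as $k\to\infty$,
$$\Big(\frac{S_{\lfloor tk\rfloor}-tb_k}{a_k}\Big)_{0\le t\le1}\xrightarrow{d}(Y_t)_{0\le t\le 1}, \tag{2.4}$$
$$\sup_{y\in\mathbb Z}\Big|a_k\mathbb P(S_k=y)-f\Big(\frac{y-b_k}{a_k}\Big)\Big|\to0. \tag{2.5}$$
The span is $1$ because $p_j>0$ for all large $j$. The density $f$ is continuous and vanishes at $\pm\infty$.

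Convergence in $J_1$ is uniform convergence after a small change of time. Hence the endpoint of a path, the point measure of its positive jumps (with or without their times), and its $j$th largest positive jump are continuous functions of the path.

The explicit limit laws in [3] are standard Poisson formulas. The points $1/J_j$ form a unit-rate Poisson process, and for $x>0$, $q>1$, $\theta\ge0$,
$$\mathbb P(J_j\le x)=e^{-1/x}\sum_{i=0}^{j-1}\frac{x^{-i}}{i!},\qquad \mathbb E\,e^{-\theta\sum_jJ_j^q}=e^{-\Gamma(1-1/q)\theta^{1/q}}.$$

## 3. The normalisations and two local estimates

### 3.1. The centering sequence

The first lemma contains what we need about the scales; compare [3, Lemma 3.2] and [4, Section 4].

**Lemma 3.1.** *We have $a_k=o(b_k)$ and $b_k-b_{k-1}=o(a_k)$ as $k\to\infty$. Also $c\to\infty$ and $c=o(m)$. Uniformly for $k/m$ in compact subsets of $(0,\infty)$,*
$$\frac{b_k-n}{a_m}=\frac{k-m}{c}+\frac km\log\frac km+o(1). \tag{3.1}$$
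*Finally,*
$$\mu(a_m)\sim\mu(n)\sim n/m. \tag{3.2}$$

*Proof.* By (2.2), $a_k/b_k\sim L(a_k)/\mu(a_k)\to0$. In particular $c/m=a_m/b_m\to0$. Slow variation of $\mu$ gives $c\to\infty$. Next,
$$b_k-b_m=(k-m)\mu(a_m)+k\big(\mu(a_k)-\mu(a_m)\big).$$
By (2.3) and $a_m\sim mL(a_m)$, this gives (3.1) with $b_m$ in place of $n$. The computation uses only $m\to\infty$, so its case $k=m-1$ proves the claim about consecutive differences. As $b_{m-1}<n\le b_m$, we get $b_m=n+o(a_m)$. This proves (3.1), as well as $n\sim m\mu(a_m)$ and $a_m=o(n)$.

Lastly, Potter's bound and $L(a_m)\sim\mu(a_m)a_m/n$ give
$$\mu(n)-\mu(a_m)\le CL(a_m)\sum_{a_m<j\le n}\frac{(j/a_m)^{1/2}}{j}\le C\mu(a_m)\Big(\frac{a_m}{n}\Big)^{1/2}=o(\mu(a_m)).\qquad\square$$

### 3.2. Sums with few terms

By symmetry, $\mathbb E[S_k;S_k=y]=k\,\mathbb E[X_k;S_k=y]$ for $k\ge1$. That is,
$$y\,\mathbb P(S_k=y)=k\sum_{j=1}^y jp_j\,\mathbb P(S_{k-1}=y-j). \tag{3.3}$$
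This is the coefficient form of the derivative of a $k$th power. Identities of this kind are a classical tool for local asymptotics; see [2, 7].

The next lemma is covered by the large deviation theorems in [4, 8], but it follows directly from (3.3). For $y$ near $n$, the coefficients $kjp_j/y$ add up to about $k/m$, so the recursion is a contraction when $k\le m/2$. We exploit this by weighting a maximum with the distance to the boundary, a device borrowed from interior estimates for elliptic equations [11, Chapter 6].

**Lemma 3.2** (One big jump). *We have $\mathbb P(S_k=n)\le Ckp_n$ for all $1\le k\le m/2$. If $t_n=o(m)$ are positive integers, then $S_{t_n}/n\xrightarrow{p}0$, and $\mathbb P(S_k=n)\sim kp_n$ uniformly for $1\le k\le t_n$.*

*Proof.* Fix $1\le k\le m/2$ and let
$$M=\max\big\{(y-3n/4)^2\,\mathbb P(S_h=y):\ 0\le h\le k,\ 3n/4\le y\le n\big\}.$$
Suppose $M>0$. Choose a maximising pair $(h,y)$ and put $d=y-3n/4$. Then $h\ge1$ and $d>0$. By (3.2), $h\mu(n)/y\le\frac23+o(1)\le\frac45$.

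Apply (3.3) to $(h,y)$ and split the sum at $j=d/10$.

- If $j\le d/10$, then $\mathbb P(S_{h-1}=y-j)\le M/(9d/10)^2$. The corresponding factors $jp_j$ add up to at most $\mu(n)$.
- If $d/10<j\le y$, then $jp_j\le Cn^3p_n/d^2$, because $\max_{j\le n}j^3p_j\sim n^3p_n$. The corresponding factors $\mathbb P(S_{h-1}=y-j)$ add up to at most $1$.

Multiplying by $d^2/y$, we obtain
$$M\le\frac45\cdot\frac{100}{81}\,M+Ckn^2p_n=\frac{80}{81}M+Ckn^2p_n.$$
Hence $M\le Ckn^2p_n$, which is also true if $M=0$. It follows that
$$\mathbb P(S_h=y)\le Ckp_n\qquad(0\le h\le k,\ 7n/8\le y\le n). \tag{3.4}$$
This contains the first claim.

For fixed $\varepsilon>0$, Markov's inequality, (2.2) and (3.2) give
$$\mathbb P(S_{t_n}>\varepsilon n)\le t_n\mathbb P(X>n)+\frac{t_n\mu(n)}{\varepsilon n}=O(t_n/m)\to0.$$
Now let $k\le t_n$, and split (3.3) for $y=n$ at $j=n/8$:
$$\frac{\mathbb P(S_k=n)}{kp_n}=\sum_{j\le n/8}\frac{jp_j}{np_n}\mathbb P(S_{k-1}=n-j)+\mathbb E\Big[\frac{(n-S_{k-1})\,p_{n-S_{k-1}}}{np_n};\,S_{k-1}<\frac{7n}8\Big].$$
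By (3.4), the sum is at most $Ct_n\mu(n)/n\to0$. By regular variation and $S_{k-1}\le S_{t_n}=o_p(n)$, the variable under the expectation is bounded and tends to $1$ in probability, uniformly in $k$. $\square$

### 3.3. The renewal sequence

Let $R_y=\sum_{k\ge0}\mathbb P(S_k=y)$. The next statement is due to Erdős, Feller and Pollard [9] for finite mean and to Erickson [10] for infinite mean; see Uchiyama [16] for a generalisation. The proofs in [10, 16] estimate oscillatory Fourier integrals. We avoid these, because (3.3) turns convergence in mean square into pointwise convergence. The expansion of $1-\varphi$ used below is standard; compare [16, Lemma 4].

**Lemma 3.3** (Renewal estimate). *We have $R_n\sim1/\mu(n)$.*

*Proof.* Put $\eta_j=\mu(n)R_j-1$. We first show that
$$\sum_{j=0}^n\eta_j^2=o(n). \tag{3.5}$$

For $|z|\le1$ with $z\ne1$, let $\varphi(z)=\mathbb E[z^X]$, $\psi(z)=(1-\varphi(z))/(1-z)$ and $x=1/|1-z|$. Since $|1-z^j-j(1-z)|\le j^2|1-z|^2$, (2.2) gives
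$$|\psi(z)-\mu(x)|\le x^{-1}\mathbb E[X^2;X\le x]+2x\,\mathbb P(X>x)=o(\mu(x))\qquad(z\to1).$$
Outside any neighbourhood of $1$, $|\psi|$ is bounded away from zero. Indeed, it is continuous there, and $\varphi(z)=1$ would force $z^j=1$ for all large $j$, hence $z=1$.

For $|z|<1$ we have $\sum_jR_jz^j=1/(1-\varphi(z))$, and so $\sum_j\eta_jz^j=(\mu(n)/\psi(z)-1)/(1-z)$. Parseval's formula on the circle $z=e^{(-1+it)/n}$ reads
$$\frac1n\sum_{j\ge0}\eta_j^2e^{-2j/n}=\frac1{2\pi}\int_{-\pi n}^{\pi n}\Big|\frac{\mu(n)}{\psi(z)}-1\Big|^2\frac{dt}{n^2|1-z|^2}.$$
On this circle, $n/x=n|1-z|$ lies between two positive constant multiples of $1+|t|$. For fixed $t$, slow variation therefore gives $\mu(n)/\psi(z)\to1$.

We also have $\mu(n)/|\psi(z)|\le C(1+|t|)^{1/4}$. In a small fixed neighbourhood of $z=1$ this is Potter's bound. Elsewhere $1+|t|$ is of order $n$, and it follows from $\mu(n)\le Cn^{1/4}$. Thus the integrand is at most $C(1+|t|)^{-3/2}$, and dominated convergence proves (3.5).

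By (3.5) and the Cauchy–Schwarz inequality, uniformly for $0\le y\le n$,
$$\mu(n)^2\sum_{k\ge1}k\,\mathbb P(S_{k-1}=y)=\mu(n)^2\sum_{j=0}^yR_jR_{y-j}=\sum_{j=0}^y(1+\eta_j)(1+\eta_{y-j})=y+o(n).$$
Here the first equality is the coefficient form of $\sum_kk\varphi^{k-1}=(1-\varphi)^{-2}$. Now sum (3.3), with $y=n$, over $k$. Using (2.2), we get
$$\mu(n)^2\,nR_n=\sum_{j=1}^njp_j\big(n-j+o(n)\big)=(1+o(1))\,n\mu(n)-\mathbb E[X^2;X\le n]\sim n\mu(n).\qquad\square$$

## 4. The dense phase

We compare $P_n$ with the renewal bridge $B_n$, the partition obtained by setting every $\pi_k$ equal to $1$. Thus $B_n$ equals a vector $(x_1,\dots,x_k)$ with sum $n$ with probability $p_{x_1}\cdots p_{x_k}/R_n$. Let $T_n$ be its length, and let
$$\Sigma_n^{\mathcal D}=\sum_{k\ge m/2}\pi_k\mathbb P(S_k=n).$$

### 4.1. Number of components

The renewal estimate shows that the central window carries all the mass of $T_n$, so no tail bound is needed. Bloznelis [6] combines the renewal theorem with the local limit theorem in this way for inner weights of index below $-2$.

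**Lemma 4.1.** *For each $\delta>0$,*
$$\sup_{k\ge\delta m}\Big|\frac{\pi_k}{\pi_m}\,a_m\mathbb P(S_k=n)-f\Big(-\frac{k-m}c\Big)\Big|\to0, \tag{4.1}$$
*and the same holds without the factor $\pi_k/\pi_m$. Moreover, $(T_n-m)/c\xrightarrow{d}-Y$.*

*Proof.* By passing to subsequences, it suffices to treat $k=k_n\ge\delta m$ with $k/m\to\lambda\in[\delta,\infty]$ and $(k-m)/c\to x\in[-\infty,\infty]$. The ratios $\pi_k/\pi_m$ and $a_m/a_k$ are bounded, and (2.5) gives
$$a_m\mathbb P(S_k=n)=\frac{a_m}{a_k}f\Big(\frac{n-b_k}{a_k}\Big)+o(1).$$
If $x$ is finite, then $\lambda=1$ and both ratios tend to $1$, so the right side tends to $f(-x)$ by (3.1). If $x$ is infinite, then the right side tends to $0=f(\pm\infty)$. Indeed, either $\lambda=\infty$ and $a_m/a_k\to0$, or $\lambda<\infty$ and $|n-b_k|/a_k\to\infty$ by (3.1). This proves both versions of (4.1).

Next, $c\,\mathbb P(T_n=k)=a_m\mathbb P(S_k=n)/(\mu(a_m)R_n)$. The denominator tends to $1$ by Lemma 3.3 and (3.2). Riemann sums now give $\mathbb P(x<(T_n-m)/c\le y)\to\int_x^yf(-t)\,dt$ for all real $x<y$. $\square$

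**Proposition 4.2.** *We have $\Sigma_n^{\mathcal D}\sim\mathcal C_n^{\mathcal D}$ and $d_{\mathrm{TV}}\big((P_n\mid\mathcal D_n),B_n\big)\to0$. In particular, $(N_n-m)/c\xrightarrow{d}-Y$ given $\mathcal D_n$. Moreover, (1.3) holds.*

*Proof.* The variables $\omega_n=\mathbf 1_{\{T_n\ge m/2\}}\pi_{T_n}/\pi_m$ are uniformly bounded. They tend to $1$ in probability, because $T_n/m$ does. Hence
$$\Sigma_n^{\mathcal D}=\pi_mR_n\,\mathbb E[\omega_n]\sim\pi_m/\mu(a_m).$$
By (1.2), the likelihood ratio of $(P_n\mid\mathcal D_n)$ with respect to $B_n$ is $\omega_n/\mathbb E[\omega_n]$, so (2.1) applies.

For $k\ge m/2$ we have
$$c\,\mathbb P(N_n=k\mid\mathcal D_n)=\frac{\mathcal C_n^{\mathcal D}}{\Sigma_n^{\mathcal D}}\cdot\frac{\pi_k}{\pi_m}\,a_m\mathbb P(S_k=n),$$
so (4.1) gives (1.3) in this range. For $k<m/2$ the probability is zero, and the density term tends to zero uniformly because $m/c\to\infty$. $\square$

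### 4.2. Component sizes

In this subsection $P_n$ is conditioned on $\mathcal D_n$. Fix $s=s_n$ with $c=o(s)$ and $s=o(m)$, for instance $s=\lfloor\sqrt{cm}\rfloor$, and put $r=m-s$.

*Proof of (1.4).* By Proposition 4.2 we may replace $P_n$ by $B_n$. The bridge begins with $(x_1,\dots,x_r)$ with probability
$$p_{x_1}\cdots p_{x_r}\,R_{n-x_1-\dots-x_r}/R_n.$$
So the likelihood ratio with respect to $(X_1,\dots,X_r)$ is $R_{n-S_r}/R_n$. By (3.1) and (2.4),
$$\frac{n-S_r}{a_m}=\frac sc-\frac{S_r-b_r}{a_m}+o(1)\xrightarrow{p}\infty.$$
Thus $a_m\le n-S_r\le n$ with probability tending to one. By Lemma 3.3, (3.2) and the monotonicity of $\mu$, we have $R_y/R_n\to1$ uniformly for $a_m\le y\le n$. Now apply (2.1). $\square$

As in [15, Theorem 3.3] and [3, Theorem 4.5], the last few components are handled by reversing their order.

*Proof of (1.5) and (1.6).* Write $N=N_n$ and
$$F(y)=\frac{K_1+\dots+K_{\lfloor y\rfloor}-y\mu(a_m)}{a_m},\qquad y\ge0.$$
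We have $a_r\sim a_m$, and $r\mu(a_m)=b_r+o(a_m)$ by (2.3). So (1.4) and (2.4) give $(F(tr))_{0\le t\le1}\xrightarrow{d}(Y_t)_{0\le t\le1}$.

Since $s=o(r)$ and the limit is right-continuous at $0$, the oscillation of $F$ on $[0,3s]$ is $o_p(1)$. Reversing the order of the components preserves the law of $P_n$, and $|F(y)-F(\lfloor y\rfloor)|\le1/c$. Hence the oscillation of $F$ on $[N-3s,N]$ is also $o_p(1)$.

By Proposition 4.2, $r\le N<r+3s$ with probability tending to one. On this event, let $\gamma:[0,N]\to[0,r]$ be the increasing bijection that is the identity on $[0,r-1]$ and affine on $[r-1,N]$. The time change $t\mapsto\gamma(tN)/r$ is within $3s/r$ of the identity. Also, $|F(tN)-F(\gamma(tN))|$ is at most the oscillation of $F$ on $[N-3s,N]$. So the $J_1$ distance between $t\mapsto F(tN)$ and $t\mapsto F(tr)$ is $o_p(1)$, which proves (1.5).

The jumps of $t\mapsto F(tN)$ are the nonzero numbers $K_i/a_m$, and its endpoint is
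$$F(N)=\frac{n-b_m}{a_m}-\frac{N-m}c=-\frac{N-m}{c}+o(1).$$
The continuous mapping theorem gives (1.6). This completes the proof of Theorem 1.1(a). $\square$

## 5. Condensation

### 5.1. Approximation by an independent sample

Let $\Sigma_n^{\mathcal G}=\sum_{k<m/2}\pi_k\mathbb P(S_k=n)$, and let $I_n$ be the position of the first maximal entry of $P_n$. The comparison after removal of the maximum follows Armendáriz and Loulakis [1] and [3, Lemma 5.2]. Here it is applied once, directly to the vector of random length.

**Proposition 5.1.** *For every $b>1$ we have $\Sigma_n^{\mathcal G}\le C\,\mathcal C_n^{\mathcal G}$. If $b\ge2$, then $\widehat N_n=o_p(m)$, $S_{\widehat N_n}=o_p(n)$, $\Sigma_n^{\mathcal G}\sim\mathcal C_n^{\mathcal G}$, and*
$$d_{\mathrm{TV}}\Big(\big((\tau(P_n),I_n)\mid\mathcal G_n\big),\ \big((X_1,\dots,X_{\widehat N_n-1}),\widehat I_n\big)\Big)\to0. \tag{5.1}$$

*Proof.* We have
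$$\frac{\Sigma_n^{\mathcal G}}{\mathcal C_n^{\mathcal G}}=\sum_{1\le k<m/2}\mathbb P(\widehat N_n=k)\,\frac{\mathbb P(S_k=n)}{kp_n},$$
and this is bounded by Lemma 3.2.

Let $b\ge2$. Slow variation gives $\mathbb P(\widehat N_n\le\varepsilon m)=H(\varepsilon m)/H(m)\to1$ for every $\varepsilon\in(0,1)$. So there are integers $t_n=o(m)$ with $\mathbb P(\widehat N_n\le t_n)\to1$. Lemma 3.2 now shows that the sum above tends to $1$ and that $S_{\widehat N_n}=o_p(n)$.

Consider a pair $((x_1,\dots,x_{k-1}),i)$ with $1\le i\le k<m/2$ and $\sigma=\sum_j x_j<n/2$. An inserted entry $n-\sigma$ is then the unique maximum. The two laws in (5.1) therefore give this pair the masses
$$\frac{\pi_k\,p_{n-\sigma}\prod_jp_{x_j}}{\Sigma_n^{\mathcal G}}\qquad\text{and}\qquad\frac{\pi_k\prod_jp_{x_j}}{H(m)}.$$
Their ratio is $(p_{n-\sigma}/p_n)\,\mathcal C_n^{\mathcal G}/\Sigma_n^{\mathcal G}$. Under the second law, $k=o_p(m)$ and $\sigma=o_p(n)$. Hence the likelihood ratio tends to $1$ in probability, and (2.1) applies. $\square$

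Reinserting the missing mass in (5.1) gives $d_{\mathrm{TV}}((P_n\mid\mathcal G_n),\Xi_n^{\mathrm g})\to0$. If $H(\infty)<\infty$, then $\widehat N_n$ has the law of $\widehat N$ conditioned on $\widehat N\le m$. Thus $d_{\mathrm{TV}}(\Xi_n^{\mathrm g},\Xi_n)\le\mathbb P(\widehat N>m)\to0$. This proves the first two claims of Theorem 1.1(b).

### 5.2. Fluctuations and scales in the divergent case

In this subsection $b=2$, $H(\infty)=\infty$, and $P_n$ is conditioned on $\mathcal G_n$. As in [3], the remaining claims are properties of an i.i.d. sample, transferred by (5.1). The two corollaries below cover Theorem 5.7, Corollaries 5.8–5.10 and Proposition 5.11 of [3].

Write $N=N_n$ and $\tau(P_n)=(\widetilde K_1,\dots,\widetilde K_{N-1})$. Put
$$U_n=\frac{H(N\wedge m)}{H(m)},\qquad Z_n(t)=\frac{\widetilde K_1+\dots+\widetilde K_{\lfloor t(N-1)\rfloor}-tb_N}{a_N},\qquad \mathbf K_n=\Big(\frac{K_{(j+1)}}{a_N}\Big)_{j\ge1}.$$
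Let $\Pi_n=\sum_{j:\widetilde K_j>0}\delta_{(j/(N-1),\,\widetilde K_j/a_N)}$ be the jump measure of $Z_n$. Let $U$ be uniform on $[0,1]$ and independent of $\Pi$.

**Corollary 5.2.** *In probability, $N\to\infty$, $N/m\to0$, $K_{(1)}/n\to1$ and $(n-K_{(1)})/b_N\to1$. In particular, the largest component is unique with probability tending to one. For every $q>1$,*
$$(U_n,Z_n,\Pi_n,\mathbf K_n)\xrightarrow{d}\big(U,(Y_t)_{0\le t\le1},\Pi,(J_j)_{j\ge1}\big), \tag{5.2}$$
*where the last coordinate converges in $\ell^q$. Jointly with this, for each fixed $\ell\ge0$,*
$$\sum_{i\ge2:\,K_{(i)}>0}\delta_{K_{(i)}/a_N}\xrightarrow{d}\mathcal N,\qquad \frac{n-\sum_{i=1}^{\ell+1}K_{(i)}-b_N}{a_N}\xrightarrow{d}Y-\sum_{j=1}^{\ell}J_j,\qquad\sum_{i\ge2}\frac{K_{(i)}^q}{a_N^q}\xrightarrow{d}\sum_{j\ge1}J_j^q.$$

*Proof.* By (5.1) we may take $N=\widehat N_n$, $\widetilde K_j=X_j$ and $n-K_{(1)}=S_{N-1}$. Proposition 5.1 gives $N/m\xrightarrow{p}0$ and $K_{(1)}/n\xrightarrow{p}1$.

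Every atom of $N$ has mass at most $\sup_kk\pi_k/H(m)$, which tends to zero. Hence $N\xrightarrow{p}\infty$. It also follows that $U_n\xrightarrow{d}U$, because $U_n$ is the distribution function of $N$ evaluated at $N$.

Given $N=k$, the variable $U_n$ is constant and the law of $(Z_n,\Pi_n,\mathbf K_n)$ depends only on $k$. So (5.2), including the independence, follows if this conditional law has the stated limit as $k\to\infty$.

The path converges by (2.4), since $a_{k-1}\sim a_k$ and $b_k-b_{k-1}=o(a_k)$. Its jump measure and any finite number of its ranked jumps converge with it. To pass to $\ell^q$, fix $\varepsilon>0$. By (2.2), the expected number of entries of $\mathbf K_n$ above $\varepsilon$ tends to $1/\varepsilon$. The expected sum of the $q$th powers of the other entries tends to $\varepsilon^{q-1}/(q-1)$. As $\varepsilon$ is arbitrary, the $\ell^q$ norm of the entries beyond rank $\ell$ tends to zero in probability when $k\to\infty$ and then $\ell\to\infty$. This proves (5.2).

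The three further limits are continuous images of (5.2). Finally, $(n-K_{(1)})/b_N=1+Z_n(1)\,a_N/b_N\xrightarrow{p}1$ by Lemma 3.1. $\square$

**Corollary 5.3.** *Fix $i\ge2$.*

1. *We have $H(A(K_{(i)})\wedge m)/H(m)=U_n+o_p(1)$.*
2. *For $0<u<1$, let $\kappa=\min\{k:H(k)\ge uH(m)\}$. Then $\mathbb P(K_{(i)}\le xa_\kappa\mid\mathcal G_n)\to u$ for every $x>0$. No deterministic rescaling of $K_{(i)}$ converges in law to a variable with values in $(0,\infty)$.*
3. *Suppose that, for some $\beta>0$, $H(x^t)/H(x)\to t^\beta$ as $x\to\infty$ for all $0<t\le1$. Then both $\log N/\log n$ and $\log(K_{(i)}\vee1)/\log n$ equal $U_n^{1/\beta}+o_p(1)$.*

*In particular, the quantities in 1 and 3 converge to $U$ and $U^{1/\beta}$, respectively, jointly with (5.2).*

*Proof.* By (5.2), $K_{(i)}/a_N\xrightarrow{d}J_{i-1}\in(0,\infty)$. Since $A$ is regularly varying with index $1$ and $A(a_N)=N$, the ratio $A(K_{(i)})/N$ has the same limit. Claim 1 follows, because $H$ is slowly varying and $N=o_p(m)$.

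For claim 2, note that $\kappa\to\infty$ and $H(\kappa-1)<uH(m)\le H(\kappa)$. Hence $H(\lambda\kappa)/H(m)\to u$ for every $\lambda>0$. By (5.1), $N/\kappa$ therefore converges in law on $[0,\infty]$ to $u\delta_0+(1-u)\delta_\infty$. So does $a_N/a_\kappa$, by regular variation, and therefore so does $K_{(i)}/a_\kappa$. In particular, the ratio of two independent copies of $K_{(i)}$ is not tight. This excludes a deterministic rescaling with a limit in $(0,\infty)$.

In claim 3, monotonicity makes the assumed convergence uniform for $t\in[0,1]$. Taking $x=m$ and $t=\log N/\log m$ gives $U_n=(\log N/\log m)^\beta+o_p(1)$. It remains to use $\log m\sim\log n$, $\log a_k\sim\log k$ and $\log(K_{(i)}\vee1)=\log a_N+O_p(1)$. $\square$

This completes the proof of Theorem 1.1(b).

## 6. The phase transition

*Proof of Theorem 1.1(c) and (d).* By (1.2),
$$u_n\rho_w^n=\Sigma_n^{\mathcal D}+\Sigma_n^{\mathcal G},\qquad\mathbb P(\mathcal D_n)=\frac{\Sigma_n^{\mathcal D}}{\Sigma_n^{\mathcal D}+\Sigma_n^{\mathcal G}},\qquad \mathbb P(\mathcal G_n)=\frac{\Sigma_n^{\mathcal G}}{\Sigma_n^{\mathcal D}+\Sigma_n^{\mathcal G}}.$$
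For $b\ge2$, Propositions 4.2 and 5.1 give $\Sigma_n^{\mathcal D}\sim\mathcal C_n^{\mathcal D}$ and $\Sigma_n^{\mathcal G}\sim\mathcal C_n^{\mathcal G}$. This proves (d).

For $1<b<2$, Karamata's theorem gives $H(m)\sim m^2\pi_m/(2-b)$. By (3.2) and (2.2),
$$\Theta_n\sim\frac{m^2p_n\,\mu(n)}{2-b}\sim\frac{L(n)}{(2-b)\mu(n)}\to0.$$
Since $\Sigma_n^{\mathcal G}\le C\,\mathcal C_n^{\mathcal G}$, we conclude that $u_n\rho_w^n\sim\mathcal C_n^{\mathcal D}$ and $\mathbb P(\mathcal D_n)\to1$. The first relation is the claimed formula for $u_n$, and the second removes the conditioning from (1.4)–(1.6). Finally,
$$c\,\mathbb P(N_n=k)=\frac{\mathcal C_n^{\mathcal D}}{u_n\rho_w^n}\cdot\frac{\pi_k}{\pi_m}\,a_m\mathbb P(S_k=n),$$
so (4.1) gives the local limit theorem on $k\ge\delta m$. $\square$

**Remark 6.1.** If $b\ge2$ and $\Theta_n\to\infty$, then $u_n\sim H(m)w_n/W(\rho_w)$ and part (b) holds without conditioning. For $b=2$, (3.2) gives
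$$\Theta_n\sim\frac{H(m)L(n)}{L_v(m)\mu(a_m)},$$
so this is the boundary condensation theorem [3, Theorem 5.3]. For $b>2$ we have $\Theta_n=n^{b-2+o(1)}$, which recovers convergent condensation for these weights, known from [15].
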